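\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\vep{\varepsilon}
\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\T{{\mathcal{T}}}

\title{A short proof of free boundary regularity for the one-dimensional supercooled Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of S. Munoz on physical solutions to the supercooled Stefan problem with integrable initial data: jumps do not accumulate at positive times, the freezing time is $C^1$, and it is $C^\infty$ away from an explicit locally finite set. We also recover his result that local uniqueness implies global uniqueness. The proof counts the intervals on which one explicit solution of the heat equation is positive. This number is finite and nonincreasing in time, and the front is smooth wherever it is locally constant. Only Brownian motion and the linear heat equation are used. The counting argument does not involve the physical jump condition, so the non-accumulation of jumps extends to all probabilistic solutions.
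\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the supercooled Stefan problem
\begin{equation}\label{eq:stefan}
\begin{cases}
u_t-\frac12u_{xx}=0 & t>0,\; x>\Lambda_t,\\
u(\Lambda_t,t)=0,\quad \dot\Lambda_t=\frac{\alpha}{2}u_x(\Lambda_t,t) & t>0,\\
u(x,0)=u_0(x) & x\geq0.
\end{cases}
\end{equation}
Here $-u$ is the temperature of a liquid below its freezing point, $\Lambda_t$ is the position of the ice front, and $\alpha>0$. Throughout, $u_0$ is an arbitrary probability density on $[0,\infty)$.

The speed of the front can become infinite in finite time \cite{Sherman}. The following formulation continues the solution past such times by allowing $\Lambda$ to jump.

\begin{defn}
Let $B$ be a Brownian motion such that $B_0$ has density $u_0$. A nondecreasing, right-continuous function $\Lambda:[0,\infty)\to[0,\infty)$ is a \emph{probabilistic solution} to \eqref{eq:stefan} if
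\begin{equation}\label{eq:prob}
\Lambda_t=\alpha\P(\tau\leq t)\quad\text{for all }t\geq0,\qquad \tau=\inf\{t\geq0:B_t\leq\Lambda_t\}.
\end{equation}
It is a \emph{physical solution} if in addition, with $\Lambda_{0-}=0$,
\begin{equation}\label{eq:phys}
\Lambda_t-\Lambda_{t-}=\inf\{y>0:\P(\tau\geq t,\;B_t\in(\Lambda_{t-},\Lambda_{t-}+y])<\alpha^{-1}y\},\quad t\geq0.
\end{equation}
\end{defn}

We write $\Omega=\{(x,t):t>0,\;x>\Lambda_t\}$ for the liquid region. The function $u(\cdot,t)$ is then the density of $\P(B_t\in dx,\;\tau>t)$, in the version that is continuous in $\Omega$ and zero elsewhere (see Lemma \ref{lem:u}). If $\Lambda_0=\alpha$, then $\Lambda$ is constant and there is nothing to prove, so we always assume $\Lambda_0<\alpha$.

Physical solutions exist under mild assumptions; see \cite{CRS}. F. Delarue, S. Nadtochiy, and M. Shkolnikov \cite{DNS} treated bounded densities $u_0$ that change monotonicity finitely often on compact sets. They showed that the physical solution is unique, and classical on a short interval after each time, and they left open whether jumps can accumulate. S. Munoz \cite[Thms.~1.3, 1.4, 1.6, 1.7]{Munoz} settled this question and described the free boundary for every $u_0$. Our purpose is to give a simpler proof of those four theorems.

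We state the first one in a stronger form, since \cite{Munoz} assumes that the solution is physical.

\begin{thm}\label{thm:jumps}
Let $\Lambda$ be a probabilistic solution to \eqref{eq:stefan}. For every $\vep>0$, $\Lambda$ is of class $C^\infty$ on $(\vep,\infty)$ outside of a finite set. In particular, its discontinuities form a locally finite subset of $(0,\infty)$.
\end{thm}

The next two results concern the freezing time
\[
s(x)=\inf\{t>0:\Lambda_t>x\},\qquad x\in(\Lambda_0,\alpha).
\]
It takes values in $(0,\infty)$, because $\Lambda$ is right-continuous and $\Lambda_t\to\alpha$ as $t\to\infty$, by the recurrence of $B$.

\begin{thm}\label{thm:C1}
Let $\Lambda$ be a physical solution to \eqref{eq:stefan}. Then $s\in C^1((\Lambda_0,\alpha))$, and $s$ is $C^\infty$ on an open set whose complement in $(\Lambda_0,\alpha)$ is locally finite.
\end{thm}

To identify the exceptional set, let $J=\bigcup_{t>0}(\Lambda_{t-},\Lambda_t)$, and write $u(x,t-)=\lim_{r\uparrow t}u(x,r)$. This limit always exists, by Lemma \ref{lem:onesided}.

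\begin{defn}
A point $x\in(\Lambda_0,\alpha)$ is \emph{regular} if $x\in J$ or $u(x,s(x)-)=0$. It is \emph{singular} if it is an endpoint of a nonempty interval $(\Lambda_{t-},\Lambda_t)$, or if $x\notin J$ and $u(x,s(x)-)=\alpha^{-1}$. We denote the sets of regular and singular points by $R$ and $S$.
\end{defn}

\begin{thm}\label{thm:class}
Let $\Lambda$ be a physical solution to \eqref{eq:stefan}.
\begin{enumerate}
\item[(a)] The interval $(\Lambda_0,\alpha)$ is the disjoint union of $R$ and $S$. The set $S$ is locally finite in $(\Lambda_0,\alpha)$, and $s(S)$ is locally finite in $(0,\infty)$.
\item[(b)] The set $R$ is open, $s\in C^\infty(R)$, and $u$ extends smoothly from $\Omega$ to $\{(x,t):x\in R,\;0<t\leq s(x)\}$.
\item[(c)] The set $U:=R\setminus J$ is open, and $U=\{x:u(x,s(x)-)=0\}=\{x:s'(x)>0\}$. Moreover, $\Lambda\in C^\infty(s(U))$ and
\[
\dot\Lambda_{s(x)}=\frac1{s'(x)}=\frac\alpha2u_x(\Lambda_{s(x)},s(x)),\qquad x\in U.
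\]
\end{enumerate}
\end{thm}

The last result reduces uniqueness to a question about short times.

\begin{thm}\label{thm:unique}
Two physical solutions to \eqref{eq:stefan} that agree on $[0,t_0]$, for some $t_0>0$, agree on $[0,\infty)$.
\end{thm}

The proof in \cite{Munoz} starts from a weighted obstacle problem and obtains second-order and nondegeneracy estimates, using Krylov--Safonov and Calder\'on--Zygmund theory. Accumulation of jumps from the right is then excluded by the regularity theorem of \cite{DNS}, and accumulation from the left by a study of the zero curves of $u_x$. The classification uses the blow-up and regularity theory of the parabolic obstacle problem (see \cite{CPS}). M. Engelstein, I. Kim, and Munoz \cite{EKM} have since extended the obstacle problem approach, including the $C^1$ regularity of $s$, to all dimensions. For Theorem \ref{thm:unique}, T. Blore and B. Hambly \cite{BH} recently gave another short argument, which compares Laplace transforms with those of the minimal solution and also covers non-integrable data.

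We now explain our approach, which uses none of these results. It is based on the function
\[
m(x,t)=\int_{\Lambda_t}^x(1-\alpha u(y,t))\,dy,\qquad (x,t)\in\Omega,
\]
which we call the \emph{deficit}: up to the factor $\alpha$, it is the mass that is missing for the front to jump to $x$. In Section \ref{sec:prob}, we check that $m$ solves the heat equation, vanishes at the front, and is positive for $x>\alpha$. These properties require no regularity of $\Lambda$, which is the advantage of $m$ over $u_x$.

In Section \ref{sec:nondeg}, we show that $\Lambda$ is smooth as long as $m$ stays positive next to the front. The maximum principle gives $u+(x-\Lambda_t)\leq Cm$ there, and this makes $\Lambda$ Lipschitz. Linear Schauder theory then gives smoothness.

In Section \ref{sec:jumps}, we count the components of $\{m(\cdot,t)>0\}$. Their number is nonincreasing in $t$. It is finite whenever $\Lambda$ is differentiable at $t$, hence for almost every $t$, hence for every $t>0$. On a time interval where it is constant, the component next to the front survives, and Theorem \ref{thm:jumps} follows. The statement about jumps needs only Section \ref{sec:prob}, Proposition \ref{prop:lip}, and Section \ref{sec:jumps}. The condition \eqref{eq:phys} first enters in Section \ref{sec:phys}, where we examine an isolated singular time and deduce the other three theorems.

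Several ingredients come from earlier work. The positivity of the initial deficit appears as a solvability condition in the work of A. Fasano and M. Primicerio \cite{FP}, and as a condition for continuity of $\Lambda$ in \cite[Cor.~3.2]{BH}. The sign of its primitive is related to blow-up in \cite{FPHO}. The monotonicity of the number of nodal intervals is Sturm's principle \cite{Matano,Angenent}, applied to $u_x$ in \cite[Lem.~4.1]{DNS}. The plan of bounding the number of singular times by the oscillations at a generic earlier time is that of \cite{Munoz}. The bound $u\leq Cm$ is a form of the directional monotonicity familiar from obstacle problems, and the estimate for increments of $\Lambda$ in \eqref{eq:increment} is as in \cite[Sec.~5]{NS} and \cite[Sec.~2.2]{DNS}. Finally, Section \ref{sec:phys} reuses some elementary arguments of \cite{Munoz}, which we indicate and prove in full. The contribution here is to apply Sturm's principle to $m$, and to show that a constant count already implies regularity.

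\section{Probabilistic solutions and their deficit function}\label{sec:prob}
In Sections \ref{sec:prob}--\ref{sec:jumps}, $\Lambda$ is any probabilistic solution. A smooth solution of $f_t=\frac12f_{xx}$ is called \emph{caloric}. We freely use the classical properties of caloric functions: the weak and strong maximum principles, Hopf's lemma, interior derivative estimates on backward cylinders, and real analyticity in $x$ (see \cite{Cannon,Lieberman}). Constants $C$ may depend on the solution and change from line to line.

\subsection{The backward representation of $u$}
Let $W$ be a Brownian motion started at $0$. Given $(x,t)\in\R\times(0,\infty)$, we consider the backward path and its exit time,
\[
Z_r=(x+W_r,\,t-r),\qquad \sigma=\inf\{r\in[0,t]:x+W_r\leq\Lambda_{t-r}\},
\]
with $\inf\emptyset=\infty$. Since $\Lambda$ is upper semicontinuous, $\Omega$ is open, $\sigma$ is a stopping time, and $Z_\sigma\notin\Omega$ if $\sigma\leq t$. We call a stopping time $\rho$ \emph{admissible} if $\rho\leq\sigma\wedge(t-t_0)$ for some constant $t_0\in(0,t]$.

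\begin{lem}\label{lem:u}
The function $u(x,t):=\E[u_0(x+W_t);\,\sigma>t]$ is a density of $\P(B_t\in dx,\;\tau>t)$. It is positive and caloric in $\Omega$, it vanishes outside of $\Omega$, and
\begin{equation}\label{eq:mass}
u(x,t)\leq(2\pi t)^{-1/2},\qquad \alpha\int_\R u(y,t)\,dy=\alpha-\Lambda_t.
\end{equation}
For every admissible $\rho$,
\begin{equation}\label{eq:umean}
u(x,t)=\E\,u(Z_\rho).
\end{equation}
\end{lem}
\begin{proof}
By right-continuity, $\tau>t$ if and only if $B_r>\Lambda_r$ for all $r\in[0,t]$. Thus, for Borel $\varphi\geq0$,
\[
\E[\varphi(B_t);\,\tau>t]=\E\int_\R u_0(y)\varphi(y+W_t)\chi_{\{y+W_r>\Lambda_r\text{ for all }r\leq t\}}\,dy.
\]
Substitute $x=y+W_t$. Since $(W_{t-r}-W_t)_{r\leq t}$ is a Brownian motion, the right-hand side becomes $\int\varphi(x)u(x,t)\,dx$. This proves the first claim, and \eqref{eq:mass} follows from $u(x,t)\leq\E\,u_0(x+W_t)$ and \eqref{eq:prob}. Outside of $\Omega$ we have $\sigma=0$, so $u=0$.

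The identity \eqref{eq:umean} is the strong Markov property. Applied to the exit time of a rectangle compactly contained in $\Omega$, it expresses $u$ as the Poisson integral of bounded data, so $u$ is caloric. If $u$ vanished at some $(x,t)\in\Omega$, the strong maximum principle would give $u(\cdot,t')\equiv0$ for all $t'\in(0,t)$. By \eqref{eq:mass}, this contradicts $\Lambda_0<\alpha$.
\end{proof}

As a first consequence, $u$ vanishes linearly at the front whenever the front arrives with finite speed.

\begin{lem}\label{lem:linear}
Let $K>0$ and $0<h\leq t/2$, and assume that $\Lambda_t-\Lambda_{t-r}\leq Kr$ for $r\in[0,h]$. Then
\[
u(\Lambda_t+y,t)\leq Cy,\qquad y\geq0,
\]
where $C$ depends only on $K$ and $h$.
\end{lem}
\begin{proof}
We use \eqref{eq:umean} with $\rho=\sigma\wedge h$. By \eqref{eq:mass} and the assumption,
\[
\sqrt{2\pi h}\;u(\Lambda_t+y,t)\leq\P(y+W_r+Kr>0\text{ for all }r\leq h)
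=\Phi\Big(\frac{Kh+y}{\sqrt h}\Big)-e^{-2Ky}\Phi\Big(\frac{Kh-y}{\sqrt h}\Big),
\]
where $\Phi$ is the standard normal distribution function (see \cite[Sec.~3.5.C]{KS}). The last expression is Lipschitz in $y\geq0$ and vanishes at $y=0$.
\end{proof}

\subsection{The deficit}
We define, on all of $\R\times(0,\infty)$,
\begin{equation}\label{eq:mdef}
\ell(x,t)=(x-\Lambda_t)^+,\qquad m(x,t)=\ell(x,t)-\alpha\int_{-\infty}^xu(y,t)\,dy.
\end{equation}
Both functions vanish outside of $\Omega$. We have $m\leq\ell$, and $|m|\leq C\ell$ when $t$ is bounded away from $0$.

\begin{lem}\label{lem:m}
The function $m$ is caloric in $\Omega$ and positive for $x>\alpha$. The process $r\mapsto m(Z_{r\wedge\sigma})$ is continuous on $[0,t)$, and for every admissible $\rho$,
\begin{equation}\label{eq:mmean}
m(x,t)=\E\,m(Z_\rho),\qquad \ell(x,t)\leq\E\,\ell(Z_\rho).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:mass}, the term $\Lambda_t$ cancels from \eqref{eq:mdef}:
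\[
m(x,t)=x-\alpha+\alpha\int_0^\infty u(x+y,t)\,dy,\qquad(x,t)\in\Omega.
\]
In particular, $m>0$ for $x>\alpha$. The functions $\int_0^nu(x+y,t)\,dy$ are caloric in $\Omega$ and bounded by $1$, so their limit is caloric by the interior estimates.

For the remaining claims we may assume $(x,t)\in\Omega$. If $\sigma<t$ and $r\uparrow\sigma$, then $t-r$ \emph{decreases} to $t-\sigma$. The right-continuity of $\Lambda$ therefore gives $\ell(Z_r)\to\ell(Z_\sigma)=0$, and hence $m(Z_r)\to0=m(Z_\sigma)$. This proves the continuity. By It\^o's formula, $m(x,t)=\E\,m(Z_{\rho\wedge\sigma_n})$, where the $\sigma_n$ are the exit times from an exhaustion of $\Omega$ by relatively compact open sets. The first part of \eqref{eq:mmean} follows by dominated convergence, with majorant $C(|x|+\max_{r\leq t}|W_r|)$. For the second, take expectations in $\ell(Z_\rho)\geq x+W_\rho-\Lambda_t$.
\end{proof}

We will start our arguments from times $t_0>0$ at which $\Lambda$ has a finite derivative, and we call these \emph{good times}. Since $\Lambda$ is monotone, almost every time is good. At a good time, Lemma \ref{lem:linear} gives $u\leq C\ell$, and then $m\geq\ell-C\ell^2$. Thus, for some $\eta>0$,
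\begin{equation}\label{eq:good}
u(\cdot,t_0)\leq C\ell(\cdot,t_0)\quad\text{on }\R,\qquad
m(\cdot,t_0)\geq\tfrac12\ell(\cdot,t_0)>0\quad\text{on }(\Lambda_{t_0},\Lambda_{t_0}+\eta).
\end{equation}

\section{A comparison estimate and smoothness of the front}\label{sec:nondeg}
We call a continuous function $\gamma:[t_0,t_1]\to\R$, with $0<t_0<t_1$, a \emph{positive curve} if $m(\gamma(t),t)>0$ for all $t\in[t_0,t_1]$. Its graph is then a compact subset of $\Omega$. The main estimate of the paper says that a positive curve starting next to the front prevents blow-up.

\begin{prop}[Lipschitz criterion]\label{prop:lip}
Let $t_0$ be a good time, and let $\gamma:[t_0,t_1]\to\R$ be a positive curve such that $m(\cdot,t_0)>0$ on $(\Lambda_{t_0},\gamma(t_0)]$. Then $\Lambda$ is Lipschitz on $[t_0,t_1]$.
\end{prop}
\begin{proof}
Let $D=\{(x,t):t_0\leq t\leq t_1,\;\Lambda_t<x\leq\gamma(t)\}$. We claim that
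\begin{equation}\label{eq:comparison}
u+\ell\leq Cm\quad\text{in }D.
\end{equation}
For large $C$, this inequality holds on the graph of $\gamma$ by compactness, and on $D\cap\{t=t_0\}$ by \eqref{eq:good} and compactness. It also holds outside of $\Omega$, where both sides vanish. Given $(x,t)\in D$, let $\rho$ be the first time at which $Z$ leaves $\Omega$, meets the graph of $\gamma$, or reaches the time level $t_0$. Then $\rho$ is admissible and the inequality holds at $Z_\rho$. Taking expectations, and using \eqref{eq:umean} and \eqref{eq:mmean}, we obtain \eqref{eq:comparison}.

Let $\delta>0$ be the minimum of $m$ on the graph of $\gamma$. Since $m\leq\ell$, we have $\gamma(t)-\Lambda_t\geq\delta$, and \eqref{eq:comparison} gives $u\leq C\ell$ in $D$. To the right of $\gamma$, $u$ is bounded and $\ell\geq\delta$. Hence
\begin{equation}\label{eq:ulinear}
u\leq C\ell\quad\text{in }\R\times[t_0,t_1].
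\end{equation}

Now let $t_0\leq t<t+h\leq t_1$, and set $\lambda=\Lambda_{t+h}-\Lambda_t$. A particle absorbed during $(t,t+h]$ must visit $(-\infty,\Lambda_{t+h}]$ during that period. By \eqref{eq:prob}, the Markov property, and the reflection principle,
\begin{equation}\label{eq:increment}
\lambda\leq\alpha\int_{\Lambda_t}^{\Lambda_{t+h}}u(x,t)\,dx+\alpha\int_0^\infty u(\Lambda_{t+h}+y,t)\,\P(|W_h|\geq y)\,dy.
\end{equation}
The first term on the right equals $\lambda-m(\Lambda_{t+h},t)$. Therefore, by \eqref{eq:ulinear},
\[
m(\Lambda_{t+h},t)\leq C\int_0^\infty(\lambda+y)\,\P(|W_h|\geq y)\,dy\leq C(\lambda\sqrt h+h).
\]
If $h$ is small, the uniform continuity of $\gamma$ gives $\Lambda_{t+h}\leq\gamma(t+h)-\delta\leq\gamma(t)$, so \eqref{eq:comparison} yields $\lambda\leq Cm(\Lambda_{t+h},t)$. We conclude that $\lambda\leq C(\lambda\sqrt h+h)$. Thus $\lambda\leq Ch$ for all $h$ below a threshold independent of $t$, which proves the result.
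\end{proof}

To pass from Lipschitz to $C^\infty$, we recall the boundary regularity theory of the heat equation on a half-line (see \cite[Ch.~IV]{LSU}, \cite[Ch.~IV]{Lieberman}). Fix $\beta\in(0,1)$ and an open interval $I$, and let $\mathcal H^{k}$ be the class of functions that lie in the parabolic H\"older space $C^{k+\beta,(k+\beta)/2}$ on every compact rectangle of $[0,\infty)\times I$. Suppose that $v$ is continuous on $[0,\infty)\times I$, that $v(0,\cdot)=0$, and that $v_t-\frac12v_{yy}=f$ in the sense of distributions for $y>0$. Then
\begin{equation}\label{eq:schauder}
f\in L^\infty_{\operatorname{loc}}([0,\infty)\times I)\;\Longrightarrow\;v\in\mathcal H^1,\qquad
f\in\mathcal H^k\;\Longrightarrow\;v\in\mathcal H^{k+2}\quad(k=0,1,\ldots).
\end{equation}

\begin{prop}\label{prop:smooth}
Assume that $\Lambda$ is Lipschitz on an open interval $I\subset(0,\infty)$. Then $\Lambda\in C^\infty(I)$, $u$ is smooth on $\{(x,t):t\in I,\;x\geq\Lambda_t\}$, and
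\begin{equation}\label{eq:speed}
\dot\Lambda_t=\frac\alpha2u_x(\Lambda_t,t)>0,\qquad t\in I.
\end{equation}
\end{prop}
\begin{proof}
All bounds below are locally uniform in $t\in I$. By Lemma \ref{lem:linear}, $u\leq C\ell$. If $r=\ell(x,t)>0$ is small, the cylinder $(x-r,x+r)\times(t-r^2,t]$ lies in $\Omega$, and $u\leq Cr$ on it. The interior gradient estimate then gives $|u_x(x,t)|\leq C$. Consequently, $v(y,t)=u(\Lambda_t+y,t)$ is continuous on $[0,\infty)\times I$, vanishes at $y=0$, and solves
\[
v_t-\tfrac12v_{yy}=\dot\Lambda_tv_y,\qquad y>0,
\]
with a locally bounded right-hand side. By \eqref{eq:schauder}, $v\in\mathcal H^1$.

In $\Omega$ we have $m_x=1-\alpha u$ and $m_t=\frac12m_{xx}=-\frac\alpha2u_x$. Hence, for $y>0$ and almost every $t\in I$,
\[
\frac{d}{dt}m(\Lambda_t+y,t)=\dot\Lambda_t(1-\alpha v(y,t))-\frac\alpha2v_y(y,t).
\]
Integrating in $t$ and letting $y\downarrow0$, we find $\dot\Lambda_t=\frac\alpha2v_y(0,t)$. The right-hand side of the equation for $v$ is therefore $\frac\alpha2v_y(0,t)v_y(y,t)$. If $v\in\mathcal H^k$ with $k\geq1$, this product lies in $\mathcal H^{k-1}$, and \eqref{eq:schauder} gives $v\in\mathcal H^{k+1}$. By induction, $v$ and $\Lambda$ are smooth. Finally, $v_y(0,t)>0$ by Hopf's lemma.
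\end{proof}

\section{Singular times and backward propagation of positivity}\label{sec:jumps}
In this section we prove Theorem \ref{thm:jumps}. Let
\[
\T=\{t>0:\Lambda\text{ is not Lipschitz in any neighborhood of }t\},
\]
and let $N(t)\in\{1,2,\ldots,\infty\}$ be the number of connected components of the open set $\{x:m(x,t)>0\}$. In view of Proposition \ref{prop:smooth}, it is enough to show the following quantitative statement.

\begin{thm}\label{thm:count}
For every $t>0$, $N(t)$ is finite, and $\T\cap(t,\infty)$ has at most $N(t)-1$ elements.
\end{thm}

We first prove the version of Sturm's principle that we need. The curves in it are Brownian sample paths, so no information on the zero set of $m$ is required.

\begin{lem}[Backward propagation of positivity]\label{lem:sturm}
Let $0<t_0<t_1$.
\begin{enumerate}
\item[(a)] If $m(x,t_1)>0$, there is a positive curve $\gamma:[t_0,t_1]\to\R$ with $\gamma(t_1)=x$.
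\item[(b)] If two positive curves on $[t_0,t_1]$ start in the same component of $\{m(\cdot,t_0)>0\}$, then they end in the same component of $\{m(\cdot,t_1)>0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), start $Z$ at $(x,t_1)$, and let $\rho$ be the minimum of $t_1-t_0$ and the first zero of the continuous process $m(Z_{r\wedge\sigma})$. Since $m$ vanishes outside of $\Omega$, $\rho$ is admissible, so $\E\,m(Z_\rho)=m(x,t_1)>0$. Pick a sample path with $m(Z_\rho)>0$. On this path $\rho=t_1-t_0$ and $m(Z_r)>0$ for all $r\leq\rho$, so we may take $\gamma(t)=x+W_{t_1-t}$.

For (b), we may assume that the curves satisfy $\gamma_1(t_1)<\gamma_2(t_1)$. Let $t'$ be the last time at which they meet, or $t'=t_0$ if they do not meet. The compact set
\[
\{(x,t):t'\leq t\leq t_1,\;\gamma_1(t)\leq x\leq\gamma_2(t)\}
\]
lies in $\Omega$. The function $m$ is positive on its two sides. It is also positive on its bottom, which is either a point of $\gamma_1$ or a segment in a component of $\{m(\cdot,t_0)>0\}$. By the minimum principle, $m(\cdot,t_1)>0$ on $[\gamma_1(t_1),\gamma_2(t_1)]$.
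\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:jumps} and \ref{thm:count}]
Let $0<t_0<t_1$. For each component of $\{m(\cdot,t_1)>0\}$, choose a positive curve ending in it, and record the component of $\{m(\cdot,t_0)>0\}$ in which that curve starts. By Lemma \ref{lem:sturm}, this defines an injective map. Hence $N$ is nonincreasing.

If $t_0$ is a good time, then $m(\cdot,t_0)$ is positive just to the right of $\Lambda_{t_0}$, by \eqref{eq:good}. It is also positive on $(\alpha,\infty)$ and analytic on $(\Lambda_{t_0},\infty)$. It therefore has finitely many zeros in $(\Lambda_{t_0},\infty)$, and $N(t_0)<\infty$. Since there are arbitrarily small good times, $N$ is finite on $(0,\infty)$.

Suppose now that $N$ is constant near $t_*>0$. Choose $t_0<t_*<t_1$ with $t_0$ good and $N(t_0)=N(t_1)$. The injective map above is then a bijection. In particular, one of the curves starts in the component whose left endpoint is $\Lambda_{t_0}$. Proposition \ref{prop:lip} applies to this curve, and shows that $t_*\notin\T$.

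Every point of $\T$ is thus a discontinuity of $N$. Being nonincreasing with values in the positive integers, $N$ has at most $N(t)-1$ discontinuities in $(t,\infty)$.
\end{proof}

\section{Classification and uniqueness for physical solutions}\label{sec:phys}
By Theorem \ref{thm:count} and \eqref{eq:speed}, $\Lambda$ is strictly increasing. It follows that $s:(\Lambda_0,\alpha)\to(0,\infty)$ is continuous and onto, with
\begin{equation}\label{eq:fibers}
s^{-1}(\{t\})=[\Lambda_{t-},\Lambda_t],\qquad t>0.
\end{equation}
It remains to describe the solution near the isolated times in $\T$.

\subsection{The solution near a singular time}
We begin with the one-sided bounds of \cite[Prop.~2.7, Lem.~2.8]{Munoz}, with constants that depend on the solution. Since we already know that the solution is smooth at some arbitrarily early times, these bounds follow from a direct comparison.

\begin{lem}\label{lem:onesided}
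For every $\vep>0$, there is $C>0$ such that $t\mapsto u(x,t)-Ct$ is nonincreasing on $[\vep,\infty)$ for each $x\in\R$, and
\[
u_{xx}\leq C,\quad u_x\geq-C\qquad\text{in }\Omega\cap\{t\geq\vep\}.
\]
\end{lem}
\begin{proof}
Choose an interval $[t_0,t_0+h_0]\subset(0,\vep)\setminus\T$, with $h_0>0$. For these times, $u_t$ is bounded in $\Omega$, by Proposition \ref{prop:smooth} near the front and by the interior estimates away from it. Thus $u(y,t_0+h)\leq u(y,t_0)+Ch$ for $0<h\leq h_0$ and $y>\Lambda_{t_0+h}$. The same holds for all other $y$, since the left-hand side is then zero.

Let $t\geq\vep$ and $r=t-t_0$. Let $\sigma$ and $\sigma'$ be the exit times of the backward paths from $(x,t)$ and $(x,t+h)$, driven by the same $W$. As $\Lambda$ is nondecreasing, $\sigma'>r$ implies $\sigma>r$. By \eqref{eq:umean},
\[
u(x,t+h)=\E[u(x+W_r,t_0+h);\,\sigma'>r]\leq\E[u(x+W_r,t_0);\,\sigma>r]+Ch=u(x,t)+Ch.
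\]
This proves the first claim, and the upper bound on $u_{xx}=2u_t$. The lower bound on $u_x$ follows from \eqref{eq:mass} and $0\leq u(x+1,t)\leq u(x,t)+u_x(x,t)+C$.
\end{proof}

The next lemma follows \cite[Lems.~2.2, 2.9]{Munoz}.

\begin{lem}\label{lem:trace}
Let $t_*>0$, $a=\Lambda_{t_*-}$, and $g=u(\cdot,t_*-)$. The values $g$ extend $u$ smoothly from $(a,\infty)\times(0,t_*)$ to $(a,\infty)\times(0,t_*]$. The function $g$ is positive on $(a,\infty)$ and continuous on $[a,\infty)$, and
\begin{equation}\label{eq:usc}
\limsup_{(x,t)\to(a,t_*)}u(x,t)\leq g(a).
\end{equation}
If $\Lambda$ is physical, then
\begin{equation}\label{eq:physg}
\Lambda_{t_*}-a=\inf\Big\{y>0:\int_a^{a+y}g(x)\,dx<\alpha^{-1}y\Big\}.
\end{equation}
\end{lem}
\begin{proof}
Since $\Lambda$ is strictly increasing, $[a,\infty)\times(0,t_*)\subset\Omega$. The smooth extension then follows from \eqref{eq:mass} and the interior estimates, and its positivity from the strong maximum principle.

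For $t'\in(t_*/2,t_*)$, the function $u(\cdot,t')$ is continuous at $a$. By Lemma \ref{lem:onesided}, the left-hand side of \eqref{eq:usc} is therefore at most $u(a,t')+C(t_*-t')$. Letting $t'\uparrow t_*$ proves \eqref{eq:usc}, and in particular $\limsup_{x\downarrow a}g(x)\leq g(a)$. The bound $u_x\geq-C$ gives $g(x)\geq g(a)-C(x-a)$ for $x>a$, so $g$ is right-continuous at $a$.

Finally, letting $t\uparrow t_*$ in $\P(\tau>t,\;B_t\in(a,a+y])=\int_a^{a+y}u(x,t)\,dx$, and recalling that $B_{t_*}$ has no atoms, we get $\P(\tau\geq t_*,\;B_{t_*}\in(a,a+y])=\int_a^{a+y}g(x)\,dx$. Thus \eqref{eq:phys} becomes \eqref{eq:physg}.
\end{proof}

We can now describe the times in $\T$. In part (a), a second use of the Lipschitz criterion takes the place of a blow-up analysis. Part (b) is the argument of \cite[Lem.~5.4]{Munoz}.

\begin{prop}\label{prop:singular}
Let $\Lambda$ be a physical solution, let $t_*\in\T$, and let $a$ and $g$ be as in Lemma \ref{lem:trace}.
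\begin{enumerate}
\item[(a)] We have $g(a)\geq\alpha^{-1}$, with equality if $\Lambda$ is continuous at $t_*$. In particular, $g>0$ on $[a,\infty)$.
\item[(b)] We have $\dot\Lambda_t\to+\infty$ as $t\to t_*$, $t\neq t_*$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $g(a)<\alpha^{-1}$. By \eqref{eq:physg}, $\Lambda$ is continuous at $t_*$. In view of \eqref{eq:usc}, we can then find $\eta>0$ and $t_0<t_*<t_1$, with $t_0$ good, such that
\[
u<\alpha^{-1}\quad\text{on }[a-\eta,a+\eta]\times[t_0,t_1],\qquad|\Lambda_t-a|<\eta\quad\text{on }[t_0,t_1].
\]
By \eqref{eq:mdef}, $m(x,t)>0$ for $t\in[t_0,t_1]$ and $\Lambda_t<x\leq a+\eta$. Proposition \ref{prop:lip}, with $\gamma\equiv a+\eta$, now contradicts $t_*\in\T$. Hence $g(a)\geq\alpha^{-1}$. If this inequality is strict, \eqref{eq:physg} forces a jump. This proves (a).

For $t\neq t_*$ close to $t_*$, we have $t\notin\T$. Taylor's formula, \eqref{eq:speed}, and Lemma \ref{lem:onesided} then give
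\[
u(x,t)\leq\frac2\alpha\dot\Lambda_t\,(x-\Lambda_t)+C(x-\Lambda_t)^2,\qquad x>\Lambda_t.
\]
Suppose that $\dot\Lambda$ is bounded along a sequence $t_n\uparrow t_*$ or $t_n\downarrow t_*$, and let $b=\lim\Lambda_{t_n}\in\{a,\Lambda_{t_*}\}$. In both cases $u(x,t_n)\to g(x)$ for $x>b$; in the second case this is because $(x,t_*)\in\Omega$. We obtain $g(x)\leq C(x-b)$ for $x\in(b,b+1)$. By continuity, $g(b)=0$, which contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:C1} and \ref{thm:class}]
Let $x\in(\Lambda_0,\alpha)$ and $t=s(x)$. Every jump time belongs to $\T$, so by \eqref{eq:fibers} exactly one of the following cases occurs.
\begin{enumerate}
\item[(i)] $t\notin\T$. Then $x=\Lambda_t=\Lambda_{t-}$ and, by Proposition \ref{prop:smooth}, $u(x,t-)=0$. Thus $x$ is regular and not singular. The same proposition shows that $u$ is smooth up to the boundary near $(x,t)$, and that $s=\Lambda^{-1}$ is smooth near $x$, with $s'(x)=1/\dot\Lambda_t>0$.
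\item[(ii)] $x\in J$. Then $x$ is regular and not singular, and $s$ is constant near $x$. By Lemma \ref{lem:trace}, $u$ extends smoothly up to the boundary near $(x,t)$, and $u(x,t-)>0$.
\item[(iii)] $t\in\T$ and $x\in\{\Lambda_{t-},\Lambda_t\}$. By Proposition \ref{prop:singular}(a), either $x$ is an endpoint of a jump or $u(x,t-)=\alpha^{-1}$, and in both cases $u(x,t-)>0$. Thus $x$ is singular and not regular.
\end{enumerate}
Therefore $R$ and $S$ partition $(\Lambda_0,\alpha)$, and
\[
S=\bigcup_{t\in\T}\{\Lambda_{t-},\Lambda_t\},\qquad s(S)=\T,\qquad U=s^{-1}((0,\infty)\setminus\T)=\{x:u(x,s(x)-)=0\}.
\]
Since $\T$ is locally finite and $s$ is continuous, $S$ is locally finite, and $R$ and $U$ are open.

Let $x_0\in S$. At a nearby point $x\neq x_0$, either $s'(x)=0$, or $s(x)\notin\T$ and $s'(x)=1/\dot\Lambda_{s(x)}$. By Proposition \ref{prop:singular}(b), $s'(x)\to0$ as $x\to x_0$. The mean value theorem shows that $s$ is differentiable at $x_0$, with $s'(x_0)=0$. Hence $s\in C^1((\Lambda_0,\alpha))$ and $U=\{s'>0\}$. The formula for the speed is \eqref{eq:speed}.
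\end{proof}

\subsection{From local to global uniqueness}
Between singular times, the primitive of $m$ solves the classical oxygen diffusion problem near the front (see \cite{FPHO}). The usual energy argument for that problem completes the proof of our last theorem.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Suppose that $\Lambda^1\neq\Lambda^2$ are physical solutions that agree on $[0,t_0]$, and let $t_*=\inf\{t:\Lambda_t^1\neq\Lambda_t^2\}\geq t_0$. The right-hand side of \eqref{eq:phys} at $t_*$ depends only on the solution on $[0,t_*)$, so the solutions agree on $[0,t_*]$. By Theorem \ref{thm:count}, there is $t_1>t_*$ such that Proposition \ref{prop:smooth} applies to both solutions near each time in $(t_*,t_1]$. Let $u_i$ and $m_i$ be the functions associated with $\Lambda^i$, and set
\[
w_i(x,t)=\frac2\alpha\int_{-\infty}^xm_i(y,t)\,dy,\qquad\chi_i=\chi_{\{x>\Lambda_t^i\}}.
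\]
Recall that $(m_i)_x=1-\alpha u_i$ and $(m_i)_t=-\frac\alpha2(u_i)_x$ for $x>\Lambda_t^i$, and that $m_i$ and $u_i$ vanish at the front. Hence, almost everywhere in $\R\times(t_*,t_1)$,
\begin{equation}\label{eq:w}
(w_i)_t=-u_i,\qquad(w_i)_t-\tfrac12(w_i)_{xx}=-\alpha^{-1}\chi_i.
\end{equation}
By dominated convergence, $w_i(x,\cdot)$ is right-continuous at $t_*$, and $w_1(\cdot,t_*)=w_2(\cdot,t_*)$.

Let $b=\min(\Lambda_{t_1}^1,\Lambda_{t_1}^2)>\Lambda_{t_*}^1$, and choose $t_2\in(t_*,t_1)$ with $\Lambda_{t_2}^1,\Lambda_{t_2}^2\leq b$. For $x\leq b$, the function $w_i(x,\cdot)$ is nonincreasing on $[t_*,t_1]$ and vanishes at $t_1$, so it is nonnegative. Setting $z=w_1-w_2$, we deduce that
\begin{equation}\label{eq:sign}
z\,(\chi_1-\chi_2)\geq0\quad\text{in }\R\times[t_*,t_2].
\end{equation}
Indeed, where $\chi_1>\chi_2$ we have $x\leq\Lambda_t^2\leq b$, so $w_2=0\leq w_1$, and the other case is symmetric.

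By \eqref{eq:mass}, $z(\cdot,t)=\int_{t_*}^t(u_2-u_1)(\cdot,r)\,dr$ is Lipschitz in $t$ with values in $L^2(\R)$. By \eqref{eq:w}, also $z_{xx}(\cdot,t)\in L^2(\R)$. We may therefore integrate by parts, and \eqref{eq:sign} gives
\[
\frac{d}{dt}\int_\R z^2\,dx=-\int_\R z_x^2\,dx-\frac2\alpha\int_\R z(\chi_1-\chi_2)\,dx\leq0
\]
for almost every $t\in(t_*,t_2)$. Thus $z=0$, and $u_1=u_2$ almost everywhere in $\R\times(t_*,t_2)$. By \eqref{eq:mass} and right-continuity, $\Lambda^1=\Lambda^2$ on $[t_*,t_2)$, contradicting the definition of $t_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angenent} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{BH} T. Blore and B. Hambly, \emph{A transform approach to the supercooled Stefan problem}, arXiv:2609.24297 (2026).

\bibitem{CPS} L. Caffarelli, A. Petrosyan, and H. Shahgholian, \emph{Regularity of a free boundary in parabolic potential theory}, J. Amer. Math. Soc. 17 (2004), 827--869.

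\bibitem{Cannon} J. R. Cannon, \emph{The One-Dimensional Heat Equation}, Addison-Wesley, 1984.

\bibitem{CRS} C. Cuchiero, S. Rigger, and S. Svaluto-Ferro, \emph{Propagation of minimality in the supercooled Stefan problem}, Ann. Appl. Probab. 33 (2023).

\bibitem{DNS} F. Delarue, S. Nadtochiy, and M. Shkolnikov, \emph{Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness}, Probab. Math. Phys. 3 (2022), 171--213.

\bibitem{EKM} M. Engelstein, I. Kim, and S. Munoz, \emph{Regularity of the free boundary for the supercooled Stefan problem in arbitrary dimensions}, arXiv:2512.10136 (2025).

\bibitem{FP} A. Fasano and M. Primicerio, \emph{A critical case for the solvability of Stefan-like problems}, Math. Methods Appl. Sci. 5 (1983), 84--96.

\bibitem{FPHO} A. Fasano, M. Primicerio, S. D. Howison, and J. R. Ockendon, \emph{Some remarks on the regularization of supercooled one-phase Stefan problems in one dimension}, Quart. Appl. Math. 48 (1990), 153--168.

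\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{Lieberman} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Matano} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

\bibitem{Munoz} S. Munoz, \emph{Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem}, arXiv:2506.18741 (2025).

\bibitem{NS} S. Nadtochiy and M. Shkolnikov, \emph{Particle systems with singular interaction through hitting times: application in systemic risk modeling}, Ann. Appl. Probab. 29 (2019), 89--129.

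\bibitem{Sherman} B. Sherman, \emph{A general one-phase Stefan problem}, Quart. Appl. Math. 28 (1970), 377--382.

\end{thebibliography}

\end{document}
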